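# Positive Weights and Rational Homotopy Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkowitz and Lupton proved that the set $[\mathcal M,\mathcal N]$ of homotopy classes of maps between minimal algebras has one element or infinitely many, provided that $\mathcal M$ or $\mathcal N$ has positive weights. We give a short proof that treats both cases at once and uses no obstruction theory. A single recursive formula turns a homotopy between a map and a rescaled copy of it into a nullhomotopy.

## Introduction

One of the first questions about a set of homotopy classes of maps is how large it is. Copeland and Shar conjectured that for rational spaces the only possible answers are one and infinity [C-S, Conj. 5.8]. Arkowitz and Lupton found counterexamples, but proved the conjecture when either space is universal, that is, has a minimal model with positive weights [A-L, Th. 4.6]. The purpose of this paper is to simplify the proof of their theorem.

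Both their proof and ours compose a given map with the rescaling automorphisms that the weights provide. The difficulty is to show that the resulting maps are homotopically distinct. In [A-L] this is done by constructing an obstruction theory, finding conditions under which the obstruction is independent of choices, and ruling out phantom maps. The homotopy extension property then gives a representative with a first non-zero obstruction, which is examined separately for a universal source and a universal target. Later work on positive weights, such as [M-W], [Ma] and [Ci-Sa], concerns other questions, and we know of no other proof in the literature.

We argue in the opposite direction, starting from a homotopy between a map and a rescaled copy of it. The endpoint conditions force this homotopy to take values in acyclic complexes, and contracting these complexes gives a nullhomotopy of the map. No obstruction arises, and there is no separate step for phantom maps.

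The ingredients are familiar. The use of rescalings for this problem is due to [A-L]. Lemma 2.1 is the classical fact that a circle has no cohomology with coefficients in a non-trivial local system of rank one; for a recent use of this fact with weights, see [K-K, §3]. Our recursion is a variant of the usual formula for extending a homotopy over a new generator ([G-M, Ch. X], [M-W, §2]). Our contribution is to combine them into a direct proof.

The paper is arranged as follows. Section 1 fixes conventions. Section 2 constructs the nullhomotopy, and the theorem is deduced in Section 3. Section 4 comments on the hypotheses and on the geometry behind the argument.

## §1 Preliminaries

All algebras are graded commutative over $\mathbb Q$, and a map is a homomorphism of differential graded (DG) algebras. As in [A-L], a *minimal algebra* is a DG algebra $\mathcal M=\Lambda V$ with decomposable differential, where $V$ is of finite type and lies in degrees $\ge 2$. Thus $d(V^n)\subseteq \Lambda V^{<n}$. We write $\mathcal M^+$ for the ideal of elements of positive degree, and $0:\mathcal M\to\mathcal N$ for the map that vanishes on $\mathcal M^+$.

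Let $\Lambda(t,dt)$ be the algebra of polynomial forms on the interval, with $|t|=0$. Setting $t=0$ or $t=1$ always includes setting $dt=0$, so these substitutions are DG maps. A *homotopy* from $f$ to $g$ is a map
$$H:\mathcal M\to\Lambda(t,dt)\otimes\mathcal N,\qquad H|_{t=0}=f,\quad H|_{t=1}=g .$$
Homotopy is an equivalence relation $\simeq$, preserved by composition on either side [F-H-T, §12(b)]. It is the same relation as the one defined in [A-L] by means of Sullivan's cylinder [F-O-T, §2.2]. The set of homotopy classes is $[\mathcal M,\mathcal N]$.

**1.1 Definition.** A *weight decomposition* of a minimal algebra $\mathcal M$ is a splitting into subcomplexes $\mathcal M=\bigoplus_{w\ge0}\mathcal M(w)$ with $\mathcal M(w)\,\mathcal M(w')\subseteq\mathcal M(w+w')$. It is *positive* if $\mathcal M(0)=\mathbb Q$. The algebra is *universal* if it has a positive weight decomposition [A-L, Def. 4.4].

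Every minimal algebra has the *trivial* weight decomposition $\mathcal M=\mathcal M(0)$. Any graded complement of $\mathcal M^+\cdot\mathcal M^+$ in $\mathcal M^+$ generates $\mathcal M$ freely. Given a weight decomposition, we therefore take $V$ to have a basis that is homogeneous in both degree and weight.

Suppose that $\mathcal M$ and $\mathcal N$ have weight decompositions. For $\lambda\in\mathbb Q^\times$, let $\phi_\lambda$ and $\psi_\lambda$ be the automorphisms of $\mathcal M$ and $\mathcal N$, respectively, that multiply elements of weight $w$ by $\lambda^w$. For a map $f:\mathcal M\to\mathcal N$, put
$$f_\lambda=\psi_\lambda\, f\,\phi_\lambda .$$
Then $f_1=f$ and $(f_\lambda)_\mu=f_{\lambda\mu}$, and $f\simeq g$ implies $f_\lambda\simeq g_\lambda$.

## §2 Construction of a Nullhomotopy

Fix a rational number $\lambda\ne0,\pm1$. For $k\ge0$, let
$$C_k=\{\,\omega\in\Lambda(t,dt)\ :\ \omega|_{t=1}=\lambda^k\,\omega|_{t=0}\,\}.$$
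These are subcomplexes that contain all $1$-forms, and $C_kC_l\subseteq C_{k+l}$.

**2.1 Lemma.** *For $k\ge1$ there is a linear map $h:C_k\to C_k$ of degree $-1$ with $dh+hd=1$.*

*Proof.* The primitives of a $1$-form are the polynomials $p+c$, with $p$ fixed and $c\in\mathbb Q$. Since $\lambda^k\neq1$, exactly one $c$ satisfies $p(1)+c=\lambda^k(p(0)+c)$. So $d:C_k^0\to C_k^1$ is bijective. Let $h$ be its inverse on $C^1_k$ and zero on $C_k^0$. $\square$

**2.2 Proposition.** *Let $\mathcal M=\Lambda V$ and $\mathcal N$ be minimal algebras with weight decompositions, at least one of them positive. If $f:\mathcal M\to\mathcal N$ satisfies $f\simeq f_\lambda$, then $f\simeq0$.*

*Proof.* Inside the DG algebra $\mathcal P=\Lambda(t,dt)\otimes\Lambda(s,ds)\otimes\mathcal N$, consider the subcomplexes
$$P_w=\bigoplus_{r\ge0} C_{w+r}\otimes\Lambda(s,ds)\otimes\mathcal N^+(r).$$
They satisfy $P_wP_{w'}\subseteq P_{w+w'}$. If $w$ is the weight of a generator of $\mathcal M$, then by positivity $w+r\ge1$ in every non-zero summand of $P_w$. Applying Lemma 2.1 to the first factor gives an operator $h$ on $P_w$ with $dh+hd=1$. It commutes with setting $s=0$ or $s=1$.

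Let $H$ be a homotopy from $f$ to $f_\lambda$, viewed as a map into $\mathcal P$ that does not involve $s$. A generator $v$ of weight $w$ has degree at least $2$, so $H(v)\in\Lambda(t,dt)\otimes\mathcal N^+$. Moreover,
$$H(v)|_{t=1}=f_\lambda(v)=\lambda^w\,\psi_\lambda\big(H(v)|_{t=0}\big).$$
On comparing components in each $\mathcal N^+(r)$, we see that $H(v)\in P_w$.

We construct a DG map $K:\mathcal M\to\mathcal P$ with
$$K|_{s=0}=0,\qquad K|_{s=1}=H,\qquad K(v)\in P_w\ \text{ for each generator $v$ of weight $w$},$$
by induction on degree, starting from $\Lambda V^{<2}=\mathbb Q$. Suppose that $K$ has been defined on $\Lambda V^{<n}$, and let $v$ be a generator of degree $n$ and weight $w$. Then $dv$ is a cocycle and a linear combination of monomials of weight $w$ in $\Lambda V^{<n}$. Hence $K(dv)$ is a cocycle in $P_w$. Define
$$K(v)=hK(dv)+d\big(s\,hH(v)\big)\ \in P_w. \tag{$*$}$$
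Then
$$
\begin{aligned}
dK(v)&=dhK(dv)=K(dv),\\
K(v)|_{s=0}&=h(0)+d(0)=0,\\
K(v)|_{s=1}&=hH(dv)+dhH(v)=(hd+dh)H(v)=H(v).
\end{aligned}
$$
This completes the induction. Finally, $K|_{t=0}:\mathcal M\to\Lambda(s,ds)\otimes\mathcal N$ is a homotopy from $0$ to $H|_{t=0}=f$. $\square$

## §3 The Theorem of Arkowitz and Lupton

**3.1 Theorem** ([A-L, Th. 4.6]). *Let $\mathcal M$ and $\mathcal N$ be minimal algebras, at least one of which is universal. Then $[\mathcal M,\mathcal N]$ has either exactly one element or infinitely many.*

*Proof.* Give a universal one of the two algebras a positive weight decomposition, and give the other the trivial decomposition. Suppose that some $f:\mathcal M\to\mathcal N$ is not homotopic to $0$. If $f_a\simeq f_b$ for integers $0<a<b$, then $f\simeq f_{b/a}$, which contradicts Proposition 2.2. So $f_1,f_2,f_3,\dots$ lie in distinct homotopy classes. $\square$

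For simply connected rational spaces $A$ and $B$ of finite rational type, with minimal models $\mathcal M_A$ and $\mathcal M_B$, there is a bijection $[A,B]\cong[\mathcal M_B,\mathcal M_A]$ ([Su], [F-H-T, §17]). The theorem therefore has the following topological form.

**3.2 Corollary.** *If $A$ or $B$ has a universal minimal model, then $[A,B]$ has either exactly one element or infinitely many.*

## §4 Examples and Remarks

**4.1 Examples.** (1) The value $\lambda=-1$ must be excluded from Proposition 2.2. Take $\mathcal M=\mathcal N=\Lambda(x)$, where $x$ has degree $2$ and weight $1$, and let $f$ be the identity. Then $f_\lambda(x)=\lambda^2x$, so $f_{-1}=f$, although $f$ is not nullhomotopic.

(2) Universality cannot be omitted from Theorem 3.1. The minimal algebra of [A-L, Ex. 5.1] has exactly two homotopy classes of self-maps.

**4.2 Remarks.** (1) Formula $(*)$ leaves the values of $K$ on earlier generators unchanged. This is why infinitely many generators cause no extra work, and why no result on phantom maps is required.

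(2) The following picture motivates the proof but is not used in it. Suppose that $A$ has positive weights, and let $\phi:A\to A$ realize a rescaling with $\lambda\ne0,\pm1$. Then $\phi_*-1$ is bijective on reduced homology, so the reduced mapping torus of $\phi$ is contractible. A based homotopy $f\simeq f\phi$ extends $f:A\to B$ over this mapping torus.

Dually, suppose that $\psi$ is such a rescaling of $B$. A homotopy $f\simeq\psi f$ lifts $f$ to the space of paths $\gamma$ in $B$ with $\gamma(1)=\psi\gamma(0)$. This space is weakly contractible because $\psi_*-1$ is bijective on homotopy groups. The complexes $C_{w+r}$ account for both constructions together, with $w$ coming from one space and $r$ from the other.
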